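\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\af}{\mathfrak a}
\newcommand{\h}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\uf}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Top}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
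\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\title[Harmonic torsion and compact shrinking solitons]{Harmonic Torsion of Homogeneous Generalized Ricci Solitons and Compact Shrinking Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every expanding or steady homogeneous generalized Ricci soliton is algebraic and has harmonic torsion. The restriction on the sign is sharp: infinitely many flag manifolds carry invariant shrinking solitons whose torsion is not harmonic. On Lie groups, we reduce shrinking algebraic solitons to the compact semisimple case.
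\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
A generalized metric on an exact Courant algebroid over $M$ amounts to a Riemannian metric $g$ together with a closed three-form $H$, called the torsion. Its natural evolution is the generalized Ricci flow
\begin{equation}\label{eq:flow}
\frac{\partial g}{\partial t}=-2\Ric+\tfrac12H^2,\qquad
\frac{\partial H}{\partial t}=-d\delta H,
\end{equation}
where $H^2(Y,Z)=\sum_{i,j}H(Y,e_i,e_j)H(Z,e_i,e_j)$ and $\delta$ is the codifferential. The general theory is presented in \cite{GaSt2021}. Pairs with $\Ric=H^2/4$ and $\delta H=0$ are stationary and are called Bismut--Ricci-flat.

Following \cite{FuLaSt2024,PoRa2025}, we allow a self-similar solution to scale $g$ and $H$ by the same factor. A \emph{generalized Ricci soliton} is therefore a solution of
\begin{equation}\label{eq:soliton}
\left\{
\begin{aligned}
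&\Ric-\tfrac14H^2+\tfrac12\Lcal_Xg=\lambda g,\\
&d\delta H+\Lcal_XH=2\lambda H,\\
&dH=0,
\end{aligned}
\right.
\end{equation}
for some vector field $X$ and $\lambda\in\R$. The cases $\lambda<0$, $\lambda=0$ and $\lambda>0$ are called expanding, steady and shrinking. The soliton is \emph{homogeneous} if $M$ is connected and the isometries preserving $H$ act transitively. No condition is placed on $X$. The most studied homogeneous solitons are the \emph{algebraic} solitons on Lie groups \cite[Proposition~7.4]{FuLaSt2024}. They are given by a metric Lie algebra $\g$ and a closed form $H\in\Lambda^3\g^*$ such that
\begin{equation}\label{eq:algebraic}
\Ric-\tfrac14H^2=\lambda I+D,\qquad d\delta H=2\lambda H-\rho(D)H,\qquad D=D^*\in\Der(\g).
\end{equation}
Here $\rho$ is the natural action on forms. Section~\ref{sec:preliminaries} gives the corresponding definition in the presence of isotropy.

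The torsion is harmonic when $\delta H=0$. Fusi, Lafuente and Stanfield asked whether this always holds on nilpotent Lie groups \cite[Question~7.12]{FuLaSt2024}. Chen, Chen and Zhu gave a positive answer in \cite{ChChZh2026a}. It was extended to Lie algebras with nonnegative Killing form in \cite[Corollary~B]{FuLaSt2026}, under unimodularity, and in \cite{ChChZh2026b}. The strongest result known to us is the first main theorem of \cite{ChChZh2026c}: a solution of \eqref{eq:algebraic} has harmonic torsion if $\lambda\le0$ or if $\g$ is solvable. That theorem assumes trivial isotropy and a symmetric derivation. Nonsymmetric derivations are treated for compact semisimple groups and $\lambda\le0$ in \cite[Theorem~7.9]{FuLaSt2026}. Our first result needs neither assumption.

\begin{maintheorem}\label{thm:harmonicity}
Every homogeneous generalized Ricci soliton with $\lambda\le0$ is algebraic and has harmonic torsion. If $\lambda=0$, it is Bismut--Ricci-flat.
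\end{maintheorem}

For $H=0$, algebraicity is Jablonski's theorem \cite{Ja2014}. The steady assertion can also be read off from the evolution of the generalized scalar curvature \cite{St2023}.

For $\lambda>0$, the results of \cite{ChChZh2026c} cover solvable Lie algebras, non-unimodular Lie algebras and bi-invariant metrics on compact semisimple ones. Our second result applies to every Lie algebra.

\begin{maintheorem}\label{thm:splitting}
Suppose that \eqref{eq:algebraic} holds with $\lambda>0$. Then $\g$ is an orthogonal semidirect product $\g_0\ltimes\R^k$, where $\g_0$ is zero or compact semisimple and acts skew-symmetrically on the abelian ideal $\R^k$. Moreover, $H\in\Lambda^3\g_0^*$, and $(\g_0,H)$ satisfies \eqref{eq:algebraic} with $D=0$. In particular, harmonicity holds for every value of $\lambda$ unless $\g$ has abelian radical and a nonzero compact Levi factor.
\end{maintheorem}

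For Ricci solitons the analogous splitting follows from \cite{Na2010,PeWy2009}, whose proofs pass through the gradient property. We do not use a potential function.

It is natural to expect that compact factors cause no exception either. A compact soliton with $X=0$ and $\lambda>0$ has exact torsion, so harmonicity means $H=0$, and it is asserted in \cite[Theorem~3.3]{LiYe2024} that every compact gradient shrinking soliton has $H=0$. Our third result shows that this fails for homogeneous spaces.

\begin{maintheorem}\label{thm:examples}
For every sufficiently large integer $m$, the flag manifold
\[
F_m=\mathrm U(m^5+2m+3)\big/\bigl(\mathrm U(m)\times\mathrm U(1)^3\times\mathrm U(m)\times\mathrm U(m^5)\bigr)
\]
carries an invariant metric $g$ and an invariant exact three-form $H\ne0$ with
\[
\Ric-\tfrac14H^2=2g,\qquad d\delta H=4H.
\]
Thus there are compact, simply connected, homogeneous shrinking solitons with $X=0$ and $\delta H\ne0$.
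\end{maintheorem}

By scaling, Theorems~\ref{thm:harmonicity} and~\ref{thm:examples} determine the exact range of harmonicity: all homogeneous solitons with constant $\lambda$ have harmonic torsion if and only if $\lambda\le0$. Theorem~\ref{thm:examples} also contradicts the assertion of \cite{LiYe2024} just quoted, and Remark~\ref{rem:LiYe} locates the missing factor in its proof. One case is not settled here. The examples have nontrivial isotropy, and we do not decide whether a left-invariant shrinking soliton on a compact semisimple Lie group can have $H\ne0$. By Theorem~\ref{thm:splitting}, this is the only case of \eqref{eq:algebraic} that remains open.

We now indicate the methods and their sources. The proof of Theorem~\ref{thm:harmonicity} starts from Jablonski's observation that the soliton field normalizes the isometry algebra \cite{Ja2015}, and from the moment-map formula for the generalized Ricci curvature in \cite{FuLaSt2024,FuLaSt2026}. The stratum label, the decomposition into five types and the square identity \eqref{eq:square} are those of \cite[Sections~3--4]{ChChZh2026c}, which build on \cite{BoLa2020,LaLa2014}. We verify that they persist with isotropy and with a nonsymmetric derivation. The last step of \cite{ChChZh2026c} uses the Killing-form criterion of \cite{ChChZh2026b}, which is proved only for \eqref{eq:algebraic}. We replace it by two commutator traces, which annihilate separately the two summands of $\delta H$ in \eqref{eq:codifferential}. As in \cite{Ja2014}, the second of them requires locating the mean-curvature vector.

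Theorem~\ref{thm:splitting} combines the grading defined by $D$ with a Bochner argument for a Killing field $V$ and a coclosed primitive of $\iota_VH$. The same pair defines the energy used on compact groups in \cite{ChYuChNi2026}. Theorem~\ref{thm:examples} is obtained by perturbation. The manifold $F_m$ fibres over a large Grassmannian, and we deform the K\"ahler--Einstein metric of the fibre. As $m\to\infty$, the soliton system reduces to three equations with an explicit nondegenerate solution.

Section~\ref{sec:preliminaries} contains the algebraic form of the equations and the steady case. Sections~\ref{sec:expanding}, \ref{sec:shrinking} and~\ref{sec:examples} prove Theorems~\ref{thm:harmonicity}, \ref{thm:splitting} and~\ref{thm:examples}, respectively, and are independent of each other.

\section{Homogeneous solitons and elementary reductions}\label{sec:preliminaries}
In this section, we convert \eqref{eq:soliton} into two identities for a single operator and settle the steady case.

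Forms and brackets carry the full contraction inner product, unless the exterior product $\langle\cdot,\cdot\rangle_\wedge$ is indicated. Endomorphisms carry the Hilbert--Schmidt inner product, and $\Sym A$ and $\Skew A$ are the symmetric and skew-symmetric parts of $A$. The actions on covariant tensors and on brackets are
\[
\rho(A)\omega=-\sum_j\omega(\ldots,A\,\cdot\,,\ldots),\qquad
\Theta(A)\mu=A\mu-\mu(A\,\cdot,\cdot)-\mu(\cdot,A\,\cdot).
\]

Let $(M,g,H,X)$ be a homogeneous soliton. Write $M=G/K$, where $G$ is the identity component of the group of isometries preserving $H$, and $K$ is the stabilizer of a point $o$. The Killing form of $\g$ is negative definite on $\kf$. Let $\p\simeq T_oM$ be the Killing-orthogonal complement of $\kf$, and let $\mu$ be the $\p$-component of the bracket on $\p$.

\begin{lemma}\label{lem:derivation}
There is a derivation $D$ of $\g$, preserving $\kf$ and $\p$, such that on $\p$
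\begin{equation}\label{eq:semialgebraic}
\Ric-\tfrac14H^2=\lambda I+\Sym D,\qquad d\delta H=2\lambda H-\rho(D)H.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\g$ as the space of Killing fields preserving $H$. By \eqref{eq:soliton}, the tensors $\Lcal_Xg$ and $\Lcal_XH$ are $G$-invariant. Hence $\Lcal_{[X,Y]}$ annihilates $g$ and $H$ for every $Y\in\g$, that is, $[X,\g]\subset\g$. After subtracting an element of $\g$ from $X$, we may assume that $X_o=0$. Then $D=[X,\cdot\,]$ is a derivation preserving $\kf$. It preserves $\p$ because derivations are skew for the Killing form. At $o$, the operator $\Lcal_X$ acts on covariant tensors by $\rho(D)$, which gives \eqref{eq:semialgebraic}.
\end{proof}

The soliton is called \emph{algebraic} if \eqref{eq:semialgebraic} holds for a derivation that vanishes on $\kf$ and is symmetric on $\p$.

Let $B$ be the operator on $\p$ representing the Killing form, and define $U\in\p$ by $\langle U,Y\rangle=\tr\ad_Y$. The vector $U$ is $K$-invariant, so $[\kf,U]=0$ and $\ad_U$ preserves $\p$. It is also orthogonal to the image of $\mu$. By \cite[Corollary~7.38]{Be1987},
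\begin{equation}\label{eq:ricci}
\Ric=M_\mu-\tfrac12B-\Sym(\ad_U),
\end{equation}
where, with $\mu_Y=\mu(Y,\cdot)$,
\begin{equation}\label{eq:moment}
\langle M_\mu Y,Z\rangle=-\tfrac12\tr(\mu_Y^*\mu_Z)+Q(Y,Z),\qquad
Q(Y,Z)=\tfrac14\sum_{i,j}\langle\mu(e_i,e_j),Y\rangle\langle\mu(e_i,e_j),Z\rangle.
\end{equation}
Equivalently, $4\tr(M_\mu A)=\langle\Theta(A)\mu,\mu\rangle$ for all $A$.

On invariant forms, $d$ is given by the Chevalley--Eilenberg formula for $\mu$. We use that formula to define $d$ on all of $\Lambda\p^*$, and denote its exterior adjoint by $d^\dagger$. Thus $\langle db,H\rangle=3\langle b,d^\dagger H\rangle$ for $b\in\Lambda^2\p^*$. Let $N_i\in\so(\p)$ be the Nomizu operator of the Levi-Civita connection in the direction $e_i$. Then $d=\sum_ie^i\wedge\rho(N_i)$ and $\sum_iN_ie_i=U$, while $\delta=-\sum_i\iota_{e_i}\rho(N_i)$ on invariant forms. Taking the adjoint of the first formula gives
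\begin{equation}\label{eq:codifferential}
\delta H=e+\iota_UH,\qquad e:=d^\dagger H.
\end{equation}
We also view $H$ as a closed form on $\g$ that vanishes when an argument lies in $\kf$. Cartan's formula then reads
\begin{equation}\label{eq:cartan}
d\iota_YH=\rho(\ad_Y)H\qquad(Y\in\g).
\end{equation}

\begin{lemma}\label{lem:unimodular}
If $\lambda\ge0$, then $U=0$.
\end{lemma}

\begin{proof}
We argue as in \cite[Proposition~2.1]{ChChZh2026c}. We have $\langle DU,U\rangle=\tr[D,\ad_U]=0$, and \eqref{eq:ricci} gives $\Ric(U,U)=-\|\Sym(\ad_U)\|^2$. Therefore $\lambda|U|^2=-\|\Sym(\ad_U)\|^2-\frac14|\iota_UH|^2$. If $\lambda\ge0$, then $\ad_U$ is skew-symmetric, and $|U|^2=\tr\ad_U=0$.
\end{proof}

Put $E=D+\ad_U$. This derivation preserves $\kf$ and $\p$, so $\Theta(E)\mu=0$ and $\tr(BE)=0$. By \eqref{eq:ricci}, \eqref{eq:codifferential} and \eqref{eq:cartan}, the system \eqref{eq:semialgebraic} becomes
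\begin{equation}\label{eq:corrected}
M_\mu-\tfrac14H^2-\tfrac12B=\lambda I+\Sym E,\qquad de=2\lambda H-\rho(E)H.
\end{equation}

Give $\h=\p\oplus\p^*$ the Euclidean product metric and the neutral form $q(Y+\xi,Z+\zeta)=\xi(Z)+\zeta(Y)$. The pair $(\mu,H)$ defines a three-form $\tau=\tau_{\mu,H}$ on $\h$ by
\[
\tau(Y_1+\xi_1,Y_2+\xi_2,Y_3+\xi_3)=H(Y_1,Y_2,Y_3)+\sum_{\mathrm{cyclic}}\xi_3(\mu(Y_1,Y_2)).
\]
Its squared norm is $3\|\mu\|^2+|H|^2$. Identify $b\in\Lambda^2\p^*$ with the map $Y\mapsto\iota_Yb$, and for $A\in\operatorname{End}(\p)$ set
\[
\Top(A,b)=\begin{pmatrix}A&0\\ b&-A^*\end{pmatrix}\in\so(q),\qquad \widehat B=\Top(B,0).
\]
Direct substitution, which does not use the Jacobi identity, gives
\begin{equation}\label{eq:action}
\rho(\Top(A,b))\,\tau_{\mu,H}=\tau_{\Theta(A)\mu,\ \rho(A)H-db}.
\end{equation}
If $\tr_\p$ denotes the trace of the upper-left block, then
\begin{equation}\label{eq:block-trace}
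\tr_\p[\Top(A,b),\Top(A,b)^*]=\tr\bigl([A,A^*]-b^*b\bigr)=-|b|^2.
\end{equation}
Finally, let $\Mcal$ be the symmetric element of $\so(q)$ defined by
\begin{equation}\label{eq:double-moment}
\tr(\Mcal T)=\tfrac16\langle\rho(T)\tau,\tau\rangle\qquad(T\in\so(q)).
\end{equation}
By equivariance, $\Mcal$ commutes with every skew-symmetric element of $\so(q)$ that annihilates $\tau$.

\begin{proposition}\label{prop:operator}
The operator $\Acal=\Top(E+\lambda I,-e)$ satisfies
\begin{equation}\label{eq:operator}
\rho(\Acal)\tau=-\lambda\tau,\qquad \Sym\Acal=\Mcal-\tfrac12\widehat B.
\end{equation}
Consequently,
\begin{equation}\label{eq:norm}
\|\Sym\Acal\|^2=-\lambda\bigl(\tfrac16|\tau|^2+\tr B\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We have $\Theta(E+\lambda I)\mu=-\lambda\mu$, and \eqref{eq:corrected} gives $\rho(E+\lambda I)H+de=-\lambda H$. The first identity follows from \eqref{eq:action}. The same formula gives
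\[
\tfrac16\langle\rho(\Top(A,b))\tau,\tau\rangle=2\tr\bigl((M_\mu-\tfrac14H^2)A\bigr)-\tfrac12\langle b,e\rangle.
\]
Every symmetric element of $\so(q)$ is of the form $\Sym\Top(A,b)$. Hence $\Mcal=\Sym\Top(M_\mu-\frac14H^2,-e)$, and the second identity follows from \eqref{eq:corrected}. Pairing it with $\Acal$ and using $\tr(BE)=0$ proves \eqref{eq:norm}.
\end{proof}

\begin{corollary}\label{cor:steady}
A homogeneous steady soliton is Bismut--Ricci-flat. In particular, it is algebraic with derivation zero.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:norm} gives $\Sym E=0$ and $e=0$. Since $U=0$ by Lemma~\ref{lem:unimodular}, these equalities say that $\Sym D=0$ and $\delta H=0$.
\end{proof}

\section{Harmonic torsion of expanding solitons}\label{sec:expanding}
In this section, we assume $\lambda=-c<0$ and complete the proof of Theorem~\ref{thm:harmonicity}.

Let $\n$ be the nilradical of $\g$. It lies in the kernel of the Killing form, so $\n\subset\p$ and $B\n=0$. Let $\af$ be its orthogonal complement in $\p$. Then $[\kf,\af]\subset\af$ and $U\in\af$. The quotient $\g/\n$ is reductive, and every derivation of $\g$ induces a traceless map on it \cite[Lemma~2.3]{ChChZh2026c}. Also $E|_\kf$ is traceless, being skew for a definite form. Hence the diagonal block $E_{\af\af}$ is traceless.

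Write $\h=\af\oplus W\oplus\af^*$ with $W=\n\oplus\n^*$. The restriction $\tau_0=\tau|_W$ is the three-form of the cotangent Lie algebra of $\n$ twisted by $H|_\n$, which is a nilpotent quadratic Lie algebra. We use the following input from real geometric invariant theory \cite{BoLa2020}.

\begin{proposition}[{\cite[Propositions~3.5 and~3.7, Lemma~3.6 and its proof]{ChChZh2026c}}]\label{prop:git}
If $\tau_0\ne0$, there is a symmetric $\beta\in\so(W,q)$ such that $s=\|\beta\|^2$ is positive and the following hold.
\begin{enumerate}
\item The form $\tau_0$ is a sum of eigenvectors of $\rho(\beta)$ with eigenvalues at least $s$.
\item If $T\in\so(W,q)$ and $\rho(T)\tau_0=a\tau_0$, then $\tr(\beta T)=a$, and $T$ is a sum of eigenvectors of $\ad\beta$ with nonnegative eigenvalues.
\item The operator $\beta+sI$ is positive definite.
\end{enumerate}
\end{proposition}

If $\tau_0=0$, we take $\beta=0$ and $s=1$. The three assertions then remain true, provided that the trace identity is written as $\tr(\beta T)=a\|\beta\|^2/s$. In both cases define the symmetric operator
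\[
\Bcal=\operatorname{diag}(-sI_\af,\ \beta,\ sI_{\af^*})\in\so(q).
\]
For $Y\in\g$, let $T_Y=\Top(\ad_Y|_\n,\iota_YH|_\n)\in\so(W,q)$. Applying \eqref{eq:action} on $\n$ and using \eqref{eq:cartan}, we obtain $\rho(T_Y)\tau_0=0$.

\begin{lemma}\label{lem:types}
The form $\tau$ is a sum of eigenvectors of $\rho(\Bcal)$ with eigenvalues at least $s$. If $\rho(\Bcal)\tau=s\tau$, then
\begin{equation}\label{eq:types}
\mu(\af,\af)\subset\af,\qquad H(\af,\af,\cdot)=0,\qquad [\beta,T_Y]=0\quad(Y\in\af).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu(\p,\n)\subset\n$, the only components of $\tau$ have arguments of the types $W^3$, $\af W^2$, $\af^2W$, $\af^3$ and $\af^2\af^*$. The operator $\rho(\Bcal)$ preserves types. An argument in $\af$ adds $s$ to the eigenvalue, and an argument in $\af^*$ subtracts $s$.

The type $W^3$ is covered by Proposition~\ref{prop:git}(1). For the type $\af W^2$ we have $\tau(Y,w,w')=q(T_Yw,w')$, and $\rho(\beta)$ acts on this two-form by replacing $T_Y$ with $[\beta,T_Y]$. Part~(2) therefore applies. The spectrum of $\beta\in\so(W,q)$ is symmetric about zero, so part~(3) places it in $(-s,s)$. Hence all eigenvalues on the type $\af^2W$ exceed $s$. The eigenvalues on the last two types are $3s$ and $s$. If $\rho(\Bcal)\tau=s\tau$, the components of types $\af^2W$ and $\af^3$ vanish and $[\beta,T_Y]=0$, which is \eqref{eq:types}.
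\end{proof}

\begin{proposition}\label{prop:equality}
We have $\Sym\Acal=\frac cs\Bcal$ and $\rho(\Bcal)\tau=s\tau$.
\end{proposition}

\begin{proof}
The diagonal block of $\Acal$ on $W$ is $\Acal_0=\Top(E|_\n-cI,-e|_\n)$. Restricting the second equation of \eqref{eq:corrected} to $\n$ gives $\rho(\Acal_0)\tau_0=c\tau_0$, so $\tr(\beta\Acal_0)=c\|\beta\|^2/s$. The diagonal blocks on $\af$ and $\af^*$ have traces $-c\dim\af$ and $c\dim\af$. Thus
\[
\tr(\Acal\Bcal)=2cs\dim\af+\frac cs\|\beta\|^2=\frac cs\|\Bcal\|^2.
\]
On the other hand, $\tr(\widehat B\Bcal)=-2s\tr B$, so \eqref{eq:operator} and \eqref{eq:norm} give
\[
\tr(\Acal\Bcal)=\tfrac16\langle\rho(\Bcal)\tau,\tau\rangle+s\tr B
=\frac sc\|\Sym\Acal\|^2+\tfrac16\langle(\rho(\Bcal)-s)\tau,\tau\rangle.
\]
The first equality shows that $\|\Sym\Acal-\frac cs\Bcal\|^2=\|\Sym\Acal\|^2-\frac cs\tr(\Acal\Bcal)$. Substituting the second, we obtain
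\begin{equation}\label{eq:square}
\left\|\Sym\Acal-\frac cs\Bcal\right\|^2+\frac c{6s}\langle(\rho(\Bcal)-s)\tau,\tau\rangle=0.
\end{equation}
By Lemma~\ref{lem:types}, the last term is nonnegative and vanishes only if $\rho(\Bcal)\tau=s\tau$.
\end{proof}

In particular, \eqref{eq:types} holds and $\Sym E$ vanishes on $\af$. We now treat the two summands of \eqref{eq:codifferential} in turn.

\begin{lemma}\label{lem:e}
We have $e=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:equality}, both $\Acal$ and $\Sym\Acal$ multiply $\tau$ by $c$. Hence $\Skew\Acal$ annihilates $\tau$ and commutes with $\Mcal$. Equation~\eqref{eq:operator} gives
\[
[\Acal,\Acal^*]=2[\Skew\Acal,\Sym\Acal]=-[\Skew\Acal,\widehat B].
\]
Since $\widehat B$ is block diagonal, the upper-left block of the right-hand side is $-[\Skew E,B]$, which is traceless. Now apply \eqref{eq:block-trace}.
\end{proof}

By \eqref{eq:types}, $\uf=\kf\oplus\af$ is a subalgebra. It is isomorphic to $\g/\n$ and hence reductive.

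\begin{lemma}\label{lem:center}
Let $Z$ lie in the center of $\uf$. Then $\iota_ZH=0$. The operator $\Sym(\ad_Z)$ on $\p$ vanishes on $\af$, annihilates $\mu$ and $H$, and commutes on $\n$ with $\ad\uf$.
\end{lemma}

\begin{proof}
Both $\ad_Z$ and $\iota_ZH$ vanish on $\uf$. Thus $\Tcal=\Top(\ad_Z,\iota_ZH)$ is the extension of $T_Z$ by zero, and $\rho(\Tcal)\tau=0$ by \eqref{eq:cartan} and \eqref{eq:action}.

For $Y\in\kf$, the skew-symmetric operator $\Top(\ad_Y,0)$ annihilates $\tau$ and commutes with $\widehat B$. It therefore commutes with $\frac cs\Bcal=\Mcal-\frac12\widehat B$. Together with \eqref{eq:types}, this gives $[\beta,T_Y]=0$ for all $Y\in\uf$. Hence $\Tcal$ commutes with $\Bcal$. It also commutes with $\widehat B$, which vanishes on $W$, and so with $\Mcal$. By \eqref{eq:double-moment},
\[
0=\tr(\Mcal[\Tcal,\Tcal^*])=\tfrac16|\rho(\Tcal^*)\tau|^2.
\]
The component of type $\af W^2$ of $\rho(\Tcal^*)\tau=0$ says that $[T_Z^*,T_Y]=0$ for $Y\in\af$. The same holds for $Y\in\kf$, because $T_Y$ is then skew-symmetric and commutes with $T_Z$. Taking $Y=Z$ and using \eqref{eq:block-trace}, we obtain $\iota_ZH=0$. Now $\Tcal$ is block diagonal, and the remaining assertions follow from $\rho(\Sym\Tcal)\tau=0$ and from the upper-left block of $[T_Z^*,T_Y]=0$.
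\end{proof}

\begin{lemma}\label{lem:mean-curvature}
There is an element $Z$ of the center of $\uf$ with $U-Z\in\kf$.
\end{lemma}

\begin{proof}
Write $U=Z+Y$ with $Z$ central in $\uf$ and $Y\in[\uf,\uf]$. Decompose $Z=Z'+Z''$ and $Y=Y'-Z''$, where $Z',Y'\in\af$ and $Z''\in\kf$. Since $\tr\ad$ vanishes on $\kf$ and on $[\g,\g]$, we have $\langle U,Y'\rangle=0$, and so $\langle Z',Y'\rangle=-|Y'|^2$. Likewise $Q(U,\cdot)=0$ gives $Q(Z',Y')=-Q(Y',Y')$.

We evaluate the first equation of \eqref{eq:corrected} on $(Z',Y')$. On $\p$ we have $\mu_{Z'}=\ad_Z-\ad_{Z''}$, and $\ad_{Z''}$ is skew-symmetric. The number $\tr(\ad_{Z''}\mu_{Y'})$ is the Killing pairing of $Z''\in\kf$ with $Y'\in\p$, so it vanishes. For the same reason $\langle BZ',Y'\rangle=\tr(\ad_Z\mu_{Y'})$. Since $\iota_{Z'}H=0$ and $\Sym E$ vanishes on $\af$, formula~\eqref{eq:moment} yields
\[
-\tr\bigl(\Sym(\ad_Z)\,\mu_{Y'}\bigr)-Q(Y',Y')=c|Y'|^2.
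\]
The trace may be computed on $\n$, where $\mu_{Y'}=\ad_Y+\ad_{Z''}$. The second summand is skew-symmetric. By Lemma~\ref{lem:center}, the first is a sum of commutators of operators commuting with $\Sym(\ad_Z)$. Hence the trace is zero. Since $Q\ge0$ and $c>0$, we conclude that $Y'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonicity}]
The case $\lambda=0$ is Corollary~\ref{cor:steady}. Let $\lambda<0$. Lemmas~\ref{lem:center} and~\ref{lem:mean-curvature} give $\iota_UH=\iota_ZH=0$. With Lemma~\ref{lem:e} and \eqref{eq:codifferential}, this proves $\delta H=0$.

Since $e=0$, the identity $\rho(\Sym\Acal)\tau=c\tau$ means that $\Theta(\Sym E)\mu=0$ and $\rho(\Sym E)H=2\lambda H$. Put $D'=\Sym D=\Sym E-\Sym(\ad_Z)$. By Lemma~\ref{lem:center},
\[
D'\af=0,\qquad \Theta(D')\mu=0,\qquad \rho(D')H=2\lambda H.
\]
Moreover, $D'$ commutes with $\ad\kf$ by \eqref{eq:semialgebraic}. Extend it by zero on $\kf$. The derivation identity holds on $\uf\times\uf$ because $D'$ vanishes on the subalgebra $\uf$. It holds on $\p\times\n$ because the bracket equals $\mu$ there, and on $\kf\times\n$ by the commutation just noted. Thus $D'$ is a derivation satisfying \eqref{eq:semialgebraic}.
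\end{proof}

\begin{remark}
The maximality of $G$ was used only in Lemma~\ref{lem:derivation}. In particular, on a metric Lie algebra, every solution of \eqref{eq:semialgebraic} with $\lambda\le0$ satisfies \eqref{eq:algebraic} with the derivation $\Sym D$.
\end{remark}

\section{Shrinking solitons on Lie groups}\label{sec:shrinking}
In this section, we prove Theorem~\ref{thm:splitting} by determining the eigenvalues of $D$.

Assume \eqref{eq:algebraic} with $\lambda>0$, and let $G$ now denote the simply connected group with Lie algebra $\g$. The spaces $\g_w=\ker(D+\lambda wI)$, $w\in\R$, form an orthogonal grading of $\g$. We call $w$ the weight, and set $\n=\bigoplus_{w>0}\g_w$. The proof of Lemma~\ref{lem:unimodular} gives $U=0$, so $\delta=d^\dagger$.

\begin{lemma}\label{lem:compact}
There are no negative weights, and $\g_0$ is zero or compact semisimple.
\end{lemma}

\begin{proof}
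Let $\Phi_t$ be the automorphism of $G$ with differential $e^{-tD}$, and let $X$ be the generator of this flow. Then $X$ vanishes at the identity and $\Ric+\frac12\Lcal_Xg\ge\lambda g$. We use the usual second-variation estimate, as in \cite{Wy2008}. Let $\gamma\colon[0,\ell]\to G$ be a minimizing unit-speed geodesic starting at the identity, with $\ell\ge2$. For $\phi(t)=\min(t,1,\ell-t)$ we have $\int\phi^2\Ric(\dot\gamma,\dot\gamma)\le2\dim G$. Since $\Ric$ is bounded, $\int\Ric(\dot\gamma,\dot\gamma)\le C$ with $C$ independent of $\gamma$. Integration along $\gamma$ gives
\[
\langle X,\dot\gamma(\ell)\rangle\ge\lambda\ell-C.
\]
Outside a large ball, the distance from the identity therefore decreases strictly along $-X$. Hence the zeros of $X$ form a bounded set, and every backward orbit is bounded.

Let $Y\in\g_w$ with $w<0$. Then $\Phi_{-t}(\exp(\pm Y))=\exp(\pm e^{\lambda|w|t}Y)$ is bounded for $t\ge0$, so the closure of $\exp(\R Y)$ is a torus. It is preserved by $\Phi_t$, and the automorphism group of a torus is discrete. Thus $\Phi_t$ fixes it pointwise, and $Y=0$.

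It follows that $\n$ is a nilpotent ideal and $G=N\rtimes G_0$, where $G_0$ is closed and simply connected. Since $X$ vanishes on $G_0$, this group is compact, and hence semisimple or trivial.
\end{proof}

\begin{lemma}\label{lem:weights}
The ideal $\n$ is abelian, its weights lie in $[1,2]$, and $\iota_YH=0$ for $Y\in\g_1$. The components of $H$ and $\eta=\delta H$ of total weight $w$ vanish for $w>2$ and satisfy
\begin{equation}\label{eq:weight-torsion}
d\eta_w=\lambda(2-w)H_w.
\end{equation}
\end{lemma}

\begin{proof}
The operators $d$ and $d^\dagger$ preserve total weight, and $\rho(D)H_w=\lambda wH_w$. This gives \eqref{eq:weight-torsion}. Since $dd^\dagger\ge0$, we have $H_w=0$, and hence $\eta_w=0$, for $w>2$.

For $w>0$, let $P_w$ be the orthogonal projection onto $\g_w$. The brackets $[\g_0,\g_w]$ cancel in $4\tr(M_\mu P_w)=\|P_w\mu\|^2-2\|\mu(P_w\cdot,\cdot)\|^2$. Since $B\n=0$, the metric equation gives
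\begin{equation}\label{eq:weight-trace}
4\lambda(1-w)\dim\g_w=\|P_w\mu_\n\|^2-2\|\mu_\n(P_w\cdot,\cdot)\|^2-\tr(H^2P_w),
\end{equation}
where $\mu_\n$ is the bracket of $\n$. For the smallest weight of $\n$, the first term on the right vanishes. Hence all weights of $\n$ are at least one, $[\g_1,\n]=0$, and $H$ vanishes on $\g_1$. If the largest weight exceeded two, the last two terms would vanish for it, and the two sides of \eqref{eq:weight-trace} would have different signs. Thus the weights lie in $[1,2]$, and $[\n,\n]=[\g_1,\g_1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Choose a lattice $\Lambda$ in $N\simeq\R^k$. All integrals are taken over the compact manifold $\Lambda\backslash G$. Its projection to $G_0$ is a Riemannian submersion whose fibres have constant volume. For $v\in\g_w\subset\n$, the right-invariant field $V$ descends to a Killing field preserving $H$ and $\eta$. In the left-invariant frame it takes values in $\Ad(G_0)v\subset\g_w$. Bochner's formula gives
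\begin{equation}\label{eq:killing-bochner}
\int|\nabla V|^2=\int\Ric(V,V)=\int\lambda(1-w)|V|^2+\tfrac14|\iota_VH|^2.
\end{equation}

Suppose that $w>1$. By Lemma~\ref{lem:weights}, the $N$-invariant forms $\iota_VH$ and $\iota_V\eta$ vanish on $\n$, so they are pulled back from $G_0$. The first is closed, and $H^1(G_0,\R)=H^2(G_0,\R)=0$. Choose a coclosed one-form $\alpha$ on $G_0$ with $d\alpha=\iota_VH$. Its pullback is again coclosed. By \eqref{eq:weight-torsion}, $d\iota_V\eta=-\iota_Vd\eta=-\lambda(2-w)d\alpha$. Hence $\iota_V\eta+\lambda(2-w)\alpha$ is exact, and so it is $L^2$-orthogonal to $\alpha$. Since
\[
\delta d\alpha=\delta(\iota_VH)=-\iota_V\eta-\sum_jH(\nabla_{e_j}V,e_j,\cdot),
\]
Bochner's formula for $\alpha$ gives
\[
\int|\nabla\alpha|^2+\Ric(\alpha,\alpha)=\int\langle\delta d\alpha,\alpha\rangle
\le\int\lambda(2-w)|\alpha|^2+|\nabla V|^2+\tfrac14|\iota_\alpha H|^2.
\]
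On the left, $|\nabla\alpha|^2\ge\frac14|d\alpha|^2=\frac14|\iota_VH|^2$. Also $\Ric(\alpha,\alpha)=\lambda|\alpha|^2+\frac14|\iota_\alpha H|^2$, because $D\g_0=0$. Substituting \eqref{eq:killing-bochner}, we obtain
\[
\lambda(w-1)\int\bigl(|V|^2+|\alpha|^2\bigr)\le0.
\]
Thus $v=0$. Consequently $\n=\g_1$, and $H\in\Lambda^3\g_0^*$ by Lemma~\ref{lem:weights}.

For $w=1$, equation~\eqref{eq:killing-bochner} shows that $V$ is parallel. Its length is constant, so $G_0$ acts orthogonally on $\n$. Hence $G$ is the Riemannian product $G_0\times\R^k$, and \eqref{eq:algebraic} restricts to $\g_0$ with $D=0$. If $\g_0=0$, then $H=0$. The final assertion of the theorem now follows from Theorem~\ref{thm:harmonicity}.
\end{proof}

\begin{remark}
The vanishing of $H^2(G_0,\R)$ is essential. The cylinder $S^2\times\R$, with a suitable multiple of its volume form as torsion, is a homogeneous shrinking soliton \cite[Section~4]{LiYe2024}. Its torsion is harmonic but does not come from the compact factor.
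\end{remark}

\section{Compact shrinking solitons with non-harmonic torsion}\label{sec:examples}
In this section, we write the soliton equations on a complex flag manifold, compute their limit for the family $F_m$ and prove Theorem~\ref{thm:examples}.

Divide the indices $1,\ldots,n$ into consecutive blocks of sizes $n_0,\ldots,n_\ell$, and let $(\omega_{\alpha\beta})$ be the Maurer--Cartan form of $\mathrm U(n)$. Choose complex numbers $z_{ij}=x_{ij}+\ii b_{ij}$ for $i\ne j$, with $x_{ij}>0$ and $z_{ji}=\overline{z_{ij}}$. On $\mathrm U(n)/\prod_i\mathrm U(n_i)$, define
\[
g=\sum x_{ij}|\omega_{\alpha\beta}|^2,\qquad
b=\sum b_{ij}\re\omega_{\alpha\beta}\wedge\im\omega_{\alpha\beta},\qquad H=db.
\]
The sums run over $i<j$, with $\alpha$ in the $i$-th block and $\beta$ in the $j$-th block. The isotropy summands are irreducible and inequivalent, and every invariant two-form has the displayed shape. Put $h_{ijk}=b_{ij}+b_{jk}+b_{ki}$.

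\begin{proposition}\label{prop:flag}
Suppose that for all $i<j$
\begin{equation}\label{eq:flag}
z_{ij}=n_i+n_j+\sum_{k\ne i,j}n_k\frac{(x_{ij}+\ii h_{ijk})^2-(x_{ik}-x_{jk})^2}{2x_{ik}x_{jk}}.
\end{equation}
Then $\Ric-\frac14H^2=2g$ and $\delta H=4b$.
\end{proposition}

\begin{proof}
We compute the coefficients of $|\omega_{\alpha\beta}|^2$. In \eqref{eq:ricci}, the Killing term contributes $2n$, and $M_\mu$ contributes $\sum_kn_k(x_{ij}^2-x_{ik}^2-x_{jk}^2)/(x_{ik}x_{jk})$. This gives the classical formula (compare \cite{Ar1993})
\[
\Ric_{ij}=2(n_i+n_j)+\sum_{k\ne i,j}n_k\frac{x_{ij}^2-(x_{ik}-x_{jk})^2}{x_{ik}x_{jk}}.
\]
The three-form $\Omega_{\alpha\beta\gamma}=\im(\omega_{\alpha\beta}\wedge\omega_{\beta\gamma}\wedge\omega_{\gamma\alpha})$ is alternating in its indices, and the Maurer--Cartan equation gives $d(\re\omega_{\alpha\beta}\wedge\im\omega_{\alpha\beta})=\sum_\gamma\Omega_{\alpha\beta\gamma}$. Hence $H=\sum h_{ijk}\Omega_{\alpha\beta\gamma}$, summed over indices in blocks $i<j<k$. Each $\Omega_{\alpha\beta\gamma}$ is a sum of four monomials of exterior squared norm $(x_{ij}x_{ik}x_{jk})^{-1}$, and each of its six real one-forms occurs in two of them. Therefore
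\[
\tfrac14(H^2)_{ij}=\sum_{k\ne i,j}n_k\frac{h_{ijk}^2}{x_{ik}x_{jk}}.
\]
The real part of \eqref{eq:flag} is thus the metric equation. For a second invariant two-form $b'$, with corresponding coefficients $h'_{ijk}$, we have
\[
\langle H,db'\rangle_\wedge=\sum_{i<j<k}n_in_jn_k\frac{4h_{ijk}h'_{ijk}}{x_{ij}x_{ik}x_{jk}},\qquad
\langle\delta H,b'\rangle_\wedge=\sum_{i<j}n_in_j\frac{(\delta H)_{ij}b'_{ij}}{x_{ij}^2}.
\]
These constants agree by compactness. Hence $(\delta H)_{ij}=4\sum_kn_kx_{ij}h_{ijk}/(x_{ik}x_{jk})$, and the imaginary part of \eqref{eq:flag} says that $\delta H=4b$.
\end{proof}

From now on $(n_0,\ldots,n_5)=(m,1,1,1,m,m^5)$ and $\eps=1/m$. Let $\sigma$ be the permutation with $\sigma(i)=4-i$ for $i\le4$ and $\sigma(5)=5$. The system \eqref{eq:flag} is invariant under $\sigma$ and under complex conjugation. We impose
\begin{equation}\label{eq:symmetry}
z_{\sigma(i)\sigma(j)}=\overline{z_{ij}}.
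\end{equation}
Thus $z_{34}=z_{01}$, $z_{24}=z_{02}$, $z_{14}=z_{03}$ and $z_{23}=z_{12}$. Let $\Ecal_{ij}$ be the right-hand side of \eqref{eq:flag} minus its left-hand side. Under \eqref{eq:symmetry}, $\Ecal_{25}$ is real, and it suffices to solve
\[
\Ecal_{01}=\Ecal_{02}=\Ecal_{03}=\Ecal_{04}=\Ecal_{12}=\Ecal_{13}=\Ecal_{05}=\Ecal_{15}=\Ecal_{25}=0.
\]
These are seventeen real equations. Our seventeen real unknowns are the components of $\theta,\zeta,r,u,v,w\in\C$ and the numbers $\varphi,\chi,y_0,y_1,y_2\in\R$, which enter through
\begin{equation}\label{eq:ansatz}
\begin{gathered}
z_{01}=m+1-\tfrac\theta2-2\zeta,\qquad z_{02}=m+3-\tfrac\theta2+\eps r,\qquad z_{03}=m+5-\tfrac\theta2+2\zeta,\\
z_{12}=2+\eps u,\qquad z_{13}=4+\eps v,\qquad z_{04}=2m+6+\eps w,\\
z_{i5}=m^5+2m+3+y_i+\ii m^2f_i,\qquad (f_0,\ldots,f_4)=(\varphi,\eps\chi,0,-\eps\chi,-\varphi),\qquad y_{4-i}=y_i.
\end{gathered}
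\end{equation}
We abbreviate
\begin{gather*}
\kappa=1+\zeta,\qquad p=\re\kappa,\qquad S=2\zeta+|\zeta|^2,\qquad P=2p\zeta-|\zeta|^2=\kappa^2-1,\\
\Gamma=\tfrac32\theta-\tfrac12w-\tfrac14|\theta|^2-\tfrac12\varphi^2,\qquad
\Xi=\tfrac12(u+\zeta\re u)+\tfrac14(v+\zeta\re v)+2p\theta.
\end{gather*}

\begin{lemma}\label{lem:limit}
The functions on the left below extend real-analytically to $\eps=0$, jointly in $\eps$ and the unknowns, with the indicated values at $\eps=0$:
\begin{align*}
\eps^{-1}\Ecal_{12}&\to-\tfrac12u-\tfrac14v-4S,&
\eps^{-1}\Ecal_{01}&\to3P+\Gamma-\tfrac12r+\Xi,\\
\eps^{-1}\Ecal_{13}&\to-2u-16S,&
\eps^{-1}\Ecal_{02}&\to2P+\Gamma+r,\\
\eps^{-1}\Ecal_{04}&\to6\theta-2\varphi^2-w,&
\eps^{-1}\Ecal_{03}&\to3P+\Gamma-\tfrac12r-\Xi,\\
\im\Ecal_{05}&\to\tfrac12\varphi\re(3\theta-w),&
\eps\im\Ecal_{15}&\to2\chi-4p\varphi,
\end{align*}
and
\[
\re\Ecal_{05}\to-y_0,\qquad \re\Ecal_{15}\to-2y_0+\tfrac32y_1-\tfrac12y_2,\qquad \Ecal_{25}\to-2y_0-y_1+2y_2.
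\]
\end{lemma}

\begin{proof}
Each $x_{ij}$ is a power of $\eps$ times a polynomial that equals a positive constant at $\eps=0$. Hence each $\Ecal_{ij}$ is a power of $\eps$ times a function analytic near $\eps=0$, and it suffices to compute the limits.

Consider first $i<j\le4$. For $i<j<k$ put $t_{ijk}=z_{ik}-z_{ij}-z_{jk}$, so that $\im t_{ijk}=-h_{ijk}$. Expanding the squares turns the right-hand side of \eqref{eq:flag} into
\begin{equation}\label{eq:fibre}
a_{ij}+\sum_{k\le4,\ k\ne i,j}n_k\frac{\pm2x_{ij}t-|t|^2}{2x_{ik}x_{jk}}+R_{ij},\qquad
a_{ij}=n_i+n_j+2\sum_{i<k<j}n_k.
\end{equation}
Here $t$ belongs to the triple $\{i,j,k\}$ in increasing order, the sign is positive exactly when $i<k<j$, and $R_{ij}$ is the term with $k=5$. The numbers $a_{ij}$ describe the K\"ahler--Einstein metric of the fibre, and they are the terms of \eqref{eq:ansatz} that contain no unknown. Since $h_{ij5}=m^2(f_j-f_i)+O(1)$ and $x_{ij}=O(m)$,
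\[
R_{ij}=-\tfrac\eps2(f_i-f_j)^2+O(\eps^2).
\]
From \eqref{eq:symmetry} and \eqref{eq:ansatz},
\begin{gather*}
t_{012}=2\zeta+\eps(r-u),\qquad t_{023}=t_{124}=2\zeta-\eps(r+u),\qquad t_{013}=t_{134}=4\zeta-\eps v,\\
t_{123}=\eps(v-2u),\qquad t_{014}=t_{034}=\theta+\eps w,\qquad t_{024}=\theta+\eps(w-2r).
\end{gather*}
We list the terms of the sum in \eqref{eq:fibre} modulo $\eps^2$. For the pair $(1,2)$, the index $k=3$ gives $-t_{123}/4$, and each of $k=0,4$ gives $-2\eps S$. For $(1,3)$, the index $k=2$ gives $t_{123}$, and each of $k=0,4$ gives $-8\eps S$. For $(0,4)$, each of $k=1,2,3$ gives $2\eps\theta$. This proves the limits for $\Ecal_{12}$, $\Ecal_{13}$ and $\Ecal_{04}$.

For the pairs $(0,j)$ with $1\le j\le3$, use $x_{0j}/x_{0k}=1+2(j-k)p\eps+O(\eps^2)$ for $1\le k\le3$. The terms with $1\le k\le3$ are
\begin{align*}
(j,k)=(1,2):&\ \ {-\zeta}+\eps\bigl(P-\tfrac12(r-u-\zeta\re u)\bigr),&
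(2,1):&\ \ \zeta+\eps\bigl(P+\tfrac12(r-u-\zeta\re u)\bigr),\\
(2,3):&\ \ {-\zeta}+\eps\bigl(P+\tfrac12(r+u+\zeta\re u)\bigr),&
(3,2):&\ \ \zeta+\eps\bigl(P-\tfrac12(r+u+\zeta\re u)\bigr),\\
(1,3):&\ \ {-\zeta}+\eps\bigl(2P+\tfrac14(v+\zeta\re v)\bigr),&
(3,1):&\ \ \zeta+\eps\bigl(2P-\tfrac14(v+\zeta\re v)\bigr).
\end{align*}
Since $m/x_{04}=\frac12(1-3\eps)+O(\eps^2)$ and $x_{j4}=x_{0,4-j}$, the term with $k=4$ is
\[
-\tfrac12\bigl(1-3\eps+4(j-2)p\eps\bigr)t_{0j4}-\tfrac\eps4|\theta|^2.
\]
Its sum with $R_{0j}$ is $-\frac\theta2+\eps\Gamma$ plus $2\eps p\theta$, $\eps r$ or $-2\eps p\theta$, for $j=1,2,3$ respectively. Adding these terms and subtracting $z_{0j}-a_{0j}$ proves the limits for $\Ecal_{01}$, $\Ecal_{02}$ and $\Ecal_{03}$.

It remains to treat the pairs $(i,5)$. Put $c_{ik}=n_k/x_{ik}$ for distinct $i,k\le4$. These coefficients are bounded, and $h_{i5k}=m^2(f_i-f_k)-b_{ik}$. The real and imaginary parts of \eqref{eq:flag} give
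\begin{align}
\re\Ecal_{i5}&=-y_i+\sum_kc_{ik}\frac{x_{i5}^2-x_{k5}^2-x_{ik}^2-h_{i5k}^2}{2x_{k5}}
=-y_i+\sum_kc_{ik}(y_i-y_k)+O(\eps),\label{eq:base-real}\\
\eps^2\im\Ecal_{i5}&=-f_i+\sum_kc_{ik}(f_i-f_k-\eps^2b_{ik})+O(\eps^5).\label{eq:base-imaginary}
\end{align}
For $1\le j\le3$ we have $c_{0j}\to0$ and $c_{j0},c_{j4}\to1$. Also $c_{12},c_{21},c_{23}\to\frac12$ and $c_{13}\to\frac14$. The three real limits follow from \eqref{eq:base-real}. Since $c_{14}-c_{10}=-4p\eps+O(\eps^2)$, the right-hand side of \eqref{eq:base-imaginary} for $i=1$ is $\eps(2\chi-4p\varphi)+O(\eps^2)$.

For $i=0$, the terms containing $\chi$ or $b_{0k}$ are $O(\eps^3)$, because $c_{01}-c_{03}=O(\eps^2)$, $c_{0j}=O(\eps)$ and $b_{04}=O(\eps)$. What remains is $\varphi(-1+2c_{04}+c_{01}+c_{02}+c_{03})$, where
\[
2c_{04}=\frac m{m+3}-\tfrac12\eps^2\re w+O(\eps^3),\qquad
c_{01}+c_{02}+c_{03}=\frac3{m+3}+\tfrac32\eps^2\re\theta+O(\eps^3).
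\]
This proves the limit for $\im\Ecal_{05}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We look for a nondegenerate zero of the limit system in Lemma~\ref{lem:limit} with $\varphi\ne0$. Twelve of its real equations form a triangular system with invertible constant diagonal blocks for the auxiliary unknowns. They give
\[
y_0=y_1=y_2=0,\quad \chi=2p\varphi,\quad u=-8S,\quad v=0,\quad w=6\theta-2\varphi^2,\quad r=-2P-\Gamma.
\]
The remaining equations are $\Xi=0$, $8P+3\Gamma=0$ and $\re(3\theta-w)=0$. Since $S=|\kappa|^2-1+2\ii\im\kappa$, they become
\begin{equation}\label{eq:reduced}
\left\{
\begin{aligned}
\theta\re\kappa&=2\kappa(|\kappa|^2-1)+4\ii\im\kappa,\\
\tfrac{32}3(\kappa^2-1)&=6\theta+|\theta|^2-2\varphi^2,\\
2\varphi^2&=3\re\theta.
\end{aligned}
\right.
\end{equation}
This system has the real solution
\begin{equation}\label{eq:solution}
\theta=\frac73,\qquad \kappa=\sqrt{\frac{13}6},\qquad \varphi=\sqrt{\frac72}.
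\end{equation}
Indeed, $\theta=2(\kappa^2-1)$, and both sides of the second equation equal $112/9$.

The linearization of \eqref{eq:reduced} at \eqref{eq:solution} splits into real and imaginary parts. For real variations, the first equation gives $\dot\theta=4\kappa\dot\kappa$. The other two then give $\frac{16}3\dot\theta=(3+2\theta)\dot\theta=\frac{23}3\dot\theta$. Hence $\dot\theta=\dot\kappa=\dot\varphi=0$. For imaginary variations, the first two equations give, respectively,
\[
\kappa\dot\theta=2(\kappa^2+1)\dot\kappa=\tfrac{171}{27}\dot\kappa,\qquad
\kappa\dot\theta=\tfrac{32}9\kappa^2\dot\kappa=\tfrac{208}{27}\dot\kappa.
\]
Hence $\dot\theta=\dot\kappa=0$ again, and the zero is nondegenerate.

By the implicit function theorem, the seventeen equations have a solution for every sufficiently small $\eps$, and it converges to this zero as $\eps\to0$. Take $\eps=1/m$ with $m$ a large integer. All $x_{ij}$ in \eqref{eq:ansatz} are then positive, and Proposition~\ref{prop:flag} gives $\Ric-\frac14H^2=2g$ and $\delta H=4b$. Thus $d\delta H=4H$. Finally, $b_{05}=m^2\varphi\ne0$, so $\delta H\ne0$.
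\end{proof}

\begin{remark}\label{rem:LiYe}
The examples are gradient solitons with constant potential, so they contradict \cite[Theorem~3.3]{LiYe2024}. We refer to the arXiv version. Its proof normalizes $2\lambda=1$ and deduces from the entropy formula that
\[
\int_M\Bigl(\tfrac12|\delta H+\iota_{\nabla f}H|^2-\tfrac16|H|^2\Bigr)e^{-f}\,dV=0.
\]
It then replaces the integral of $|\delta H+\iota_{\nabla f}H|^2e^{-f}$ by that of $|H|^2e^{-f}$, using \cite[Proposition~3.2]{LiYe2024}. That integration by parts is correct for exterior norms, whereas the entropy formula uses full contractions. For full contractions the replacement carries a factor $1/3$. The two terms then cancel, and the identity places no restriction on $H$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar1993} A.~Arvanitoyeorgos, \emph{New invariant Einstein metrics on generalized flag manifolds}, Trans. Amer. Math. Soc. \textbf{337} (1993), 981--995.

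\bibitem{Be1987} A.~L.~Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BoLa2020} C.~B\"ohm and R.~A.~Lafuente, \emph{Real geometric invariant theory}, in: Differential Geometry in the Large, London Math. Soc. Lecture Note Ser. 463, Cambridge Univ. Press, 2020.

\bibitem{ChChZh2026a} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of generalized nilsolitons on nilpotent Lie groups}, arXiv:2608.21971.

\bibitem{ChChZh2026b} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonicity and existence of algebraic generalized Ricci solitons}, arXiv:2609.16029.

\bibitem{ChChZh2026c} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of algebraic generalized Ricci solitons and the structure of solvable extensions}, arXiv:2610.08859.

\bibitem{ChYuChNi2026} Z.~Chen, J.~Yu, H.~Chen and J.~Ni, \emph{Generalized scalar curvature and Ricci flow on compact Lie groups}, arXiv:2610.03795.

\bibitem{FuLaSt2024} E.~Fusi, R.~A.~Lafuente and J.~Stanfield, \emph{The homogeneous generalized Ricci flow}, arXiv:2404.15749.

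\bibitem{FuLaSt2026} E.~Fusi, R.~A.~Lafuente and J.~Stanfield, \emph{Homogeneous generalized Ricci flows II}, arXiv:2608.25619.

\bibitem{GaSt2021} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci flow}, University Lecture Series 76, Amer. Math. Soc., 2021.

\bibitem{Ja2014} M.~Jablonski, \emph{Homogeneous Ricci solitons are algebraic}, Geom. Topol. \textbf{18} (2014), 2477--2486.

\bibitem{Ja2015} M.~Jablonski, \emph{Homogeneous Ricci solitons}, J. Reine Angew. Math. \textbf{699} (2015), 159--182.

\bibitem{LaLa2014} R.~Lafuente and J.~Lauret, \emph{Structure of homogeneous Ricci solitons and the Alekseevskii conjecture}, J. Differential Geom. \textbf{98} (2014), 315--347.

\bibitem{LiYe2024} X.~Li and Y.~Ye, \emph{On the shrinking solitons of generalized Ricci flow}, arXiv:2404.06141.

\bibitem{Na2010} A.~Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

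\bibitem{PeWy2009} P.~Petersen and W.~Wylie, \emph{On gradient Ricci solitons with symmetry}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2085--2092.

\bibitem{PoRa2025} F.~Podest\`a and A.~Raffero, \emph{Three-dimensional positively curved generalized Ricci solitons with $\mathrm{SO}(3)$-symmetries}, arXiv:2401.05028.

\bibitem{St2023} J.~Streets, \emph{Scalar curvature, entropy, and generalized Ricci flow}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Wy2008} W.~Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1803--1806.

\end{thebibliography}
\end{document}
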